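\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lin}{lin}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\title{The exact number of large cliques in diameter graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schur's conjecture, proved by Kupavskii and Polyanskii, bounds the number of $d$-cliques in an $n$-vertex diameter graph in $\R^d$ by $n$. We find the exact maximum number of $k$-cliques for every $k$ with $2d/3<k\le d$ and all large $n$. With $s=d+1-k$, it is the largest product of $s$ positive integers with sum $n+s-1$, at most one of which is even. The same holds on spheres of radius $r>1/\sqrt2$, and the range of $k$ is best possible. On the sphere $S^d_{1/\sqrt2}$ we prove an inequality valid for all $n$: if $k\ge (d+1)/2$, there are at most as many $k$-cliques as $(d+1-k)$-cliques.
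\end{abstract}

\noindent\textbf{Keywords:} Schur's conjecture, diameter graph, unit simplices, Lenz configuration.

\section{Introduction}

How many times can the largest distance occur among $n$ points? A \emph{diameter graph} has as its vertices a finite set of diameter $1$, two vertices being adjacent if they are at distance $1$. We consider such graphs in $\R^d$ and on the $d$-dimensional sphere $S^d_r$ of radius $r$, always with Euclidean distances. They are closely related to Borsuk's problem; see the survey of G.~Kalai \cite{Kal}.

Let $D_d(k,n)$ be the maximum number of $k$-cliques in a diameter graph on $n$ vertices in $\R^d$. H.~Hopf and E.~Pannwitz \cite{HP} showed that $D_2(2,n)=n$. For $d\ge4$ the number of edges can be quadratic, because of Lenz's configurations on orthogonal circles. P.~Erd\H os \cite{Erd} found the asymptotics of $D_d(2,n)$, and K.~Swanepoel \cite{Swan} found its exact value for large $n$.

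At the other end of the range, Z.~Schur, M.~Perles, H.~Martini and Y.~Kupitz \cite{Sch} proved that $D_d(d+1,n)=1$ and $D_3(3,n)=n$, and conjectured that $D_d(d,n)=n$ for $n>d$. F.~Mori\'c and J.~Pach \cite{MP} reduced this to a statement about two cliques, which was proved by A.~Kupavskii and A.~Polyanskii.

\begin{thm}[\cite{KP}]\label{thKP}
A diameter graph on $n$ vertices in $\R^d$, or on $S^d_r$ with $r>1/\sqrt2$, has at most $n$ cliques of size $d$. Any two of them share at least $d-2$ vertices.
\end{thm}

For $2<k<d$ we know of just one exact result, due to Kupavskii.

\begin{thm}[\cite{Kup}]\label{thK}
For large $n$ the value $D_4(3,n)$ is $(n+1)^2/4$ if $n\equiv1\pmod 4$, is $(n+1)^2/4-1$ if $n\equiv3\pmod 4$, and is $n(n+2)/4$ if $n$ is even.
\end{thm}

In general, N.~Frankl and Kupavskii \cite{FK} proved that $D_d(k,n)=O(n^{d/2+\varepsilon})$, and conjectured the bound $O(n^{d-k+1})$.

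Section~\ref{sec2} states our results. Section~\ref{sec3} sets up the tools, and Section~\ref{sec4} contains the proofs.

\section{New results and discussion}\label{sec2}

Throughout the paper $s=d+1-k$. Put
$$M_s(n)=\max\{m_1\cdots m_s:\ m_1+\dots+m_s=n+s-1,\ \ m_1,\dots,m_{s-1}\text{ odd}\},$$
where the $m_i$ are positive integers.

\begin{thm}\label{thmain}
Let $2d/3<k\le d$. For all sufficiently large $n$, the maximum number of $k$-cliques in a diameter graph on $n$ vertices equals $M_s(n)$\\
1. in the space $\R^d$;\\
2. on the sphere $S^d_r$ of any fixed radius $r>1/\sqrt2$.\\
For $k\le 2d/3$ the maximum is $o(n^s)$, so the formula fails for every such $k$.
\end{thm}

The case $s=1$ is Schur's conjecture, which we use in the proof. The case $d=4$, $s=2$ is Theorem~\ref{thK}; we see that the same three expressions give $D_d(d-1,n)$ in every dimension $d\ge4$. The proof also shows that an extremal set consists of $s-1$ regular odd polygons and one further set, with all distances between different pieces equal to $1$.

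Some lower bound on $n$ is necessary: for $d\ge4$ a regular simplex has $\binom{d+1}2>M_2(d+1)$ cliques of size $d-1$. Our second result holds for all $n$. It concerns the radius $1/\sqrt2$, which Theorem~\ref{thKP} does not cover, and it is an ingredient in the proof of Theorem~\ref{thmain}.

\begin{thm}\label{thsph}
Let $G$ be a diameter graph on $S^d_{1/\sqrt2}$ and let $(d+1)/2\le k\le d+1$. Then one can choose an $s$-element subset in each $k$-clique so that the chosen subsets are distinct. In particular, $G$ has at most as many $k$-cliques as $s$-cliques, and Schur's conjecture holds on $S^d_{1/\sqrt2}$.
\end{thm}

A clique on $d+1$ vertices gives equality for every $k$. We were not able to prove the Euclidean analogue, which would contain the bounds $D_d(d+1,n)\le1$ and $D_d(d,n)\le n$.

\begin{conj}
Theorem~\ref{thsph} also holds for diameter graphs in $\R^d$.
\end{conj}

Our argument gives no explicit threshold for $n$ in Theorem~\ref{thmain}, and it does not determine $D_d(k,n)$ for $k\le 2d/3$.

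Several of the methods are borrowed. The scheme of proving stability first and then removing the exceptional vertices was applied to distance problems in \cite{Swan} and \cite{CDL}. We also use F\"uredi's delta-system theorem \cite{Fu} and hypergraph Lagrangians \cite{MS,FR}. The use of inclusion matrices for Theorem~\ref{thsph} is in the spirit of \cite{FP}.

\section{Preliminaries}\label{sec3}

\subsection{A linear model}

We use the classical representation of spheres by vectors in Lorentz space. For $\R^d$, equip $\Lambda=\R^d\oplus\R^2$ with the form $\ip{(x,a,b)}{(x',a',b')}=2x\cdot x'+ab'+a'b$, identify $x$ with $(x,1,\frac12-|x|^2)$, and put $u=(0,0,1)$. For $S^d_r$ with $r>1/\sqrt2$, equip $\Lambda=\R^{d+1}\oplus\R$ with the form $2x\cdot x'-aa'$, identify $x$ with $(x,h)$, where $h=\sqrt{2r^2-1}$, and put $u=(0,-1/h)$.

In both cases $\Lambda$ has signature $(d+1,1)$ and dimension $k+s+1$, while $u\ne0$ and $\ip uu\le0$. The points of the space are exactly the vectors $x$ with $\ip xx=\ip xu=1$, and for two points
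$$\ip xy=1-|x-y|^2.$$
So \emph{the vertices of a diameter graph have nonnegative inner products, and adjacency means orthogonality}. From now on orthogonality refers to this form, and $\lin$ denotes the linear span. Cliques are orthonormal sets. The span of a clique contains no further vertex, since the coordinates of such a vertex would be nonnegative, with sum $1$ and sum of squares $1$.

A subspace is \emph{Euclidean} if it is positive definite, and \emph{Lorentzian} if it contains a negative vector, that is, one with $\ip xx<0$. Orthogonal complementation interchanges these two types. Every other subspace is positive semidefinite, and its radical is spanned by a null vector. Orthogonal null vectors are proportional. Hence a sum of mutually orthogonal subspaces is direct, unless two of them contain a common null vector, which is then orthogonal to all of them.

Let $Q$ be Lorentzian with $\dim Q\ge3$. The projection of $u$ to $Q$ is nonzero and has nonpositive square. So the points of $Q$ form a Euclidean space, or a sphere of radius greater than $1/\sqrt2$, of dimension $\dim Q-2$. We call a clique in $Q$ \emph{full} if it has $\dim Q-1$ vertices, and a \emph{Schur clique} if it has $\dim Q-2$ vertices.

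\begin{lem}\label{lemQ}
Let $G$ be a diameter graph, and let $Q$ be as above.
\begin{enumerate}
\item[(a)] There is an injection $\varphi_Q$ sending each Schur clique of $Q$ to one of its vertices. Any two Schur cliques $R,R'$ satisfy $|R\setminus R'|\le2$. This inequality also holds for two cliques of size $\dim Q'-1$ in a Euclidean subspace $Q'$.
\item[(b)] $Q$ contains at most one full clique.
\item[(c)] Let $F\subset Q$ be a clique of size $\dim Q-4$. If $Q\cap F^\perp$ contains $d+2$ disjoint edges, then $Q$ has no full clique.
\item[(d)] Every clique in the union of the Schur cliques of $Q$ is full or lies in a Schur clique. Each nonempty such clique can be sent to one of its vertices so that every vertex is used $O_d(1)$ times.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply Theorem~\ref{thKP} to all vertex subsets and use Hall's theorem. The points of $Q'$ lie in a Euclidean affine space of dimension $\dim Q'-1$.

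(b) Let $K,L$ be full. Since $Q\cap K^\perp$ is a negative line, each $y\in L$ satisfies $\sum_{a\in K}\ip ya^2\ge1$. Thus $\sum_{a\in K}\ip ya\ge1$, with equality only for $y\in K$. The vector $\sum_{a\in K}a-\sum_{y\in L}y$ is orthogonal to $u$, so its square $2|K|-2\sum_{y,a}\ip ya$ is nonnegative. Hence $L=K$.

(c) Any Schur clique misses one of the edges, and this edge forms a Schur clique with $F$. By (a), every Schur clique contains $F$. If a full clique exists, this forces $F=\emptyset$, so we have a triangle and an edge disjoint from it in a plane or on a two-dimensional sphere. There any two diameters intersect \cite[Lemma 3]{Kup}. So the edge meets all three sides, and hence has a vertex of the triangle in its interior. This contradicts the strict convexity of the unit disc around another vertex of the triangle.

(d) We use induction on the size of a non-full clique $S$, the case $|S|=1$ being trivial. Take distinct $a,b\in S$ and Schur cliques $R\supset S\setminus\{a\}$, $R'\supset S\setminus\{b\}$. If neither contains $S$, then $(R\cap R')\cup\{a,b\}$ is a clique containing $S$, of size at least $|R|$. This proves the first claim. Now take a family of the cliques in question, with union $A$, and add to $A$ one Schur clique through each of its vertices. By the first claim, (a) and (b), the induced graph has $O_d(|A|)$ cliques. Hall's theorem finishes the proof.
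\end{proof}

Three distinct points are linearly independent. By a \emph{circle} we mean the set $C$ of \emph{all} vertices in the span of some three vertices; it does lie on an ordinary circle. A vertex not orthogonal to $C$ has at most two neighbours in $C$, and $C$ contains no triangle if $|C|>3$. The number $e(C)$ of edges in $C$ is at most $|C|$, and at most $|C|-1$ if $|C|$ is even \cite[Section 4]{Swan}.

\begin{obs}\label{obsC}
If $e(C)\ge2$, then $\lin C$ is Euclidean, and the projection $u_C$ of $u$ to $\lin C$ is a nonnegative combination of vertices of $C$.
\end{obs}

\begin{proof}
A subset of an open half-circle has only one diameter. So the centre $z\in\Lambda$ of the circle is a convex combination of its vertices, and $\ip zz>0$. The centre is orthogonal to the positive definite plane spanned by the differences of the vertices. Hence $\lin C$ is Euclidean and $u_C=z/\ip zz$.
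\end{proof}

\subsection{Two compactness lemmas}

Fix an auxiliary Euclidean norm $\|\cdot\|$ on $\Lambda$. Applying isometries of the space, we assume that all our graphs lie in one compact set. For a $k$-clique $K$, the vector $u-\sum_{a\in K}a$ is negative and orthogonal to $K$. Hence $N_K=(K\cup\{u\})^\perp$ is Euclidean of dimension $s$.

\begin{lem}\label{lemclose}
There is $\varepsilon>0$ such that, if $k$-cliques $\{x_1,\dots,x_k\}$ and $\{y_1,\dots,y_k\}$ of a diameter graph satisfy $\|x_i-y_i\|\le\varepsilon$ for all $i$, then $x_i\ne y_i$ for at most $2s$ indices.
\end{lem}

\begin{proof}
Put $\Delta_i=y_i-x_i$. Then $\Delta_i$ is orthogonal to $u$ and to $x_i+y_i$. For $j\ne i$ we have $\ip{\Delta_i}{x_j}\ge0\ge\ip{\Delta_i}{y_j}$, and so $\ip{\Delta_i}{\Delta_j}\le0$. Take counterexamples with $\varepsilon\to0$ and pass to limits of the cliques and of the vectors $\Delta_i/\|\Delta_i\|$. We get $2s+1$ nonzero vectors with pairwise nonpositive products in some $N_K$. It is well known that an $s$-dimensional Euclidean space has at most $2s$ such vectors.
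\end{proof}

We need F\"uredi's theorem in the following weak form.

\begin{thm}[\cite{Fu}]\label{thF}
For all $k,q$ there is $\gamma>0$ such that any finite family $\cK$ of $k$-sets has a subfamily $\cK^*$ with $|\cK^*|\ge\gamma|\cK|$ and the following properties. The elements are coloured with $1,\dots,k$, and each $K\in\cK^*$ has one element of each colour; let $K_J$ be the part of $K$ with colours in $J$. There is a family $\mathcal J$ of proper subsets of $\{1,\dots,k\}$ such that, for every $K\in\cK^*$, its intersections with the other members are exactly the sets $K_J$, $J\in\mathcal J$, and each of them lies in at least $q$ members of $\cK^*$.
\end{thm}

\begin{lem}\label{lembase}
Let $k\ge s$. In each $k$-clique of a diameter graph one can choose an $s$-element subset, called its \emph{base}, so that every set is chosen $O(1)$ times.
\end{lem}

\begin{proof}
Call a point $a$ of a finite set $A$ \emph{$\eta$-middle} if there are $a^+,a^-\in A\setminus\{a\}$ such that the two vectors $(a^\pm-a)/\|a^\pm-a\|$ have a sum of norm at most $\eta$. Order the points, colour the pairs by their approximate directions, and apply Ramsey's theorem. This shows that fewer than some $q_0(\eta)$ points of $A$ are not $\eta$-middle.

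Call a subset $B$ of a $k$-clique $K$ \emph{$\eta$-free} if each $a\in B$ is $\eta$-middle among the common neighbours of $B\setminus\{a\}$. We claim that $|B|\le s$ if $\eta$ is small. For both signs we have $\ip{a^\pm-a}u=0$, $\ip{a^\pm-a}a\le0$, and $\ip{a^\pm-a}b\ge0$ for $b\in K\setminus\{a\}$. For distinct $a,b\in B$ and all four choices of signs, $\ip{a^\pm-a}{b^\pm-b}=\ip{a^\pm}{b^\pm}\ge0$. As $\eta\to0$, along a subsequence the directions of $a^\pm-a$ tend to opposite vectors $\pm e_a$. The inequalities show that the $e_a$ are pairwise orthogonal and lie in $N_K$ for the limit clique $K$. This proves the claim. Fix such an $\eta$.

Apply Theorem~\ref{thF} with $q=kq_0(\eta)$ to any nonempty family $\cK$ of $k$-cliques. Let $I$ be a minimal set of colours lying in no member of $\mathcal J$. Then $K_I$ determines $K$ within $\cK^*$. For $i\in I$, at least $q$ members contain any given $K_{I\setminus\{i\}}$, and their vertices of colour $i$ are distinct. So less than a $1/k$ fraction of these vertices fail to be $\eta$-middle among them. It follows that some $K_I$ is $\eta$-free, and $|I|\le s$. Therefore $|\cK|$ is at most $2^s/\gamma$ times the number of $s$-sets contained in members of $\cK$. Hall's theorem gives the lemma.
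\end{proof}

\section{Proofs}\label{sec4}

\subsection{Reduction to an auxiliary theorem}

We begin with the lower bound. The condition $k>2d/3$ is equivalent to $k\ge2s-1$. Let $m_1,\dots,m_s$ attain $M_s(n)$; each of them is $(1+o(1))n/s$. For $i<s$ take a regular $m_i$-gon $C_i$ of diameter $1$. It has $m_i$ edges, and it comes with a Euclidean space $\lin C_i$ and a vector $u_{C_i}$. Let $Q$ be a space of signature $(m,1)$, where $m=k-2s+3\ge2$, with an orthogonal basis $f_1,\dots,f_m,\tau$ such that $\ip{f_i}{f_i}=1$ and $\ip\tau\tau=-1$. In the orthogonal sum of the spaces $\lin C_i$ and $Q$, the vector $\sum u_{C_i}+\sum f_i-c\tau$ has the same square as $u$ for a suitable $c$. By Witt's theorem we may identify this sum with $\Lambda$, and this vector with $u$.

The points of $Q$ orthogonal to $f_3,\dots,f_m$ form an ordinary circle through $f_1$ and $f_2$. Add points of its short arc $f_1f_2$ to $f_1,\dots,f_m$ until there are $m_s-s+1$ vertices in $Q$. They span one full clique and $m_s-s+1$ Schur cliques. Together with the polygons, they form a diameter graph on $n$ vertices. An edge from each polygon and a Schur clique form a $k$-clique. So do the full clique, a vertex of one polygon, and an edge from each of the others. In total we get $m_1\cdots m_{s-1}\bigl((m_s-s+1)+(s-1)\bigr)=M_s(n)$ cliques.

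For $s=1$ the upper bound is Theorem~\ref{thKP}. For $s\ge2$ it follows from the next statement.

\begin{thm}\label{thaux}
Let $s\ge2$, $k\ge2s-1$, and let $n$ be large. If a diameter graph on $n$ vertices has at least $M_s(n)$ cliques of size $k$, then it contains mutually orthogonal circles $C_1,\dots,C_{s-1}$, each with more than three edges, such that all the remaining vertices lie in $Q=(C_1\cup\dots\cup C_{s-1})^\perp$.
\end{thm}

Indeed, consider any $n$-vertex graph of this form. Put $n_i=|C_i|$ and $e_i=e(C_i)$, and let $n_s$ be the number of vertices in $Q$. Let $m_i$ be the largest odd number not exceeding $n_i$, so that $e_i\le m_i$, and let $t$ of the numbers $n_1,\dots,n_{s-1}$ be even. By Lemma~\ref{lemQ}(a),(b), the number of $k$-cliques is at most
\begin{equation}\label{eqcount}
n_s\prod_{i<s}e_i+\sum_{i<s}n_i\prod_{j<s,\,j\ne i}e_j\ \le\ m_1\cdots m_{s-1}(n_s+s-1+t)\ \le\ M_s(n).
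\end{equation}
The sum on the left may be omitted if $Q$ has no full clique. Equality in \eqref{eqcount} requires $t=0$ and $e_i=n_i$, and then each $C_i$ is a regular odd polygon.

\subsection{Sketch of the proof of Theorem \ref{thaux}}

We cover almost all vertices by classes, each of which is in general position within its span. A dimension count shows that almost every $k$-clique consists of edges of $s-1$ orthogonal circles and a Schur clique in their orthogonal complement. The degenerate case of this count is excluded by Theorem~\ref{thsph}, which we prove first.

Theorem~\ref{thKP} then bounds the number of cliques by the Lagrangian of a hypergraph on the classes. Maximizing the Lagrangian gives the desired structure up to $o(n)$ exceptional vertices. Finally, we show that the exceptional vertices lie in too few cliques.

\subsection{Proof of Theorem \ref{thsph}}

After scaling, the vertices are unit vectors in the Euclidean space $\R^{k+s}$ with nonnegative products, and adjacency is orthogonality. We prove the following for all $k\ge s\ge0$, by induction on $s$: \emph{if a real function $g$ on the $k$-cliques satisfies $\sum_{K\supset S}g(K)=0$ for every $s$-set $S$, then $g=0$.} This says that the inclusion matrix of $k$-cliques against $s$-sets has independent rows. A nonzero term in a nonzero maximal minor then gives the required choice of subsets.

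Suppose that $g(K_0)\ne0$, and let $V$ be the union of the cliques in the support of $g$. Summing the hypothesis over supersets, we see that it also holds for $|S|<s$.

No $x\in V\setminus K_0$ lies in $\lin K_0$. Otherwise $x$ is a nonnegative combination of $K_0$ with two positive coefficients, and all neighbours of $x$ are orthogonal to the two corresponding vertices. So the neighbours lie in a space of dimension $(k-1)+(s-1)$. For $s=0$ this is impossible, as $x$ lies in a $k$-clique. For $s\ge1$ the function $L\mapsto g(L\cup\{x\})$ contradicts the induction hypothesis.

Hence there is $\xi\in K_0^\perp$ with $\xi\cdot x\ne0$ for all $x\in V\setminus K_0$. Let $U_0=\{x\in V:\xi\cdot x>0\}$. Fix $A\subset K_0$ and put $U=U_0\cup A$. A small perturbation of $\xi$ is positive on $U$ and negative on $V\setminus U$. For $k$-cliques $K,L\subset V$, the vectors of $K\cap U$ and of $-(L\setminus U)$ have pairwise nonpositive products and lie in an open half-space. Such vectors are linearly independent, so
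$$|K\cap U|-|L\cap U|\le s.$$
Thus $p(t)=\sum_Kg(K)t^{|K\cap U|}$ is a power of $t$ times a polynomial of degree at most $s$. On the other hand, for $0\le j\le s$,
$$\frac{p^{(j)}(1)}{j!}=\sum_{S\subset U,\ |S|=j}\ \sum_{K\supset S}g(K)=0.$$
So $p=0$, and the coefficient of $t^k$ gives $\sum_{K\subset U_0\cup A}g(K)=0$. Multiplying by $(-1)^{k-|A|}$ and summing over $A\subset K_0$, we get $g(K_0)=0$, a contradiction. \qed

\subsection{The structure of almost all cliques}

Let $k\ge s\ge2$. Take diameter graphs $G_n$ on $n$ vertices for an infinite set of values of $n$, and fix a nonprincipal ultrafilter on this set. The vertex set $V$, its subsets, and all vectors and subspaces below depend on $n$. Limits and the symbols $o$, $O$ are taken along the ultrafilter, and $\Omega(g)$ means ``not $o(g)$''. Each assertion is made for a set of $n$ belonging to the ultrafilter, and objects that agree on such a set are identified. This convention replaces repeated passage to subsequences. It suffices to prove our asymptotic statements for every such sequence.

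A \emph{class} is a set $X\subset V$ with $|X|\to\infty$ such that any vector not orthogonal to $X$ is orthogonal to only $o(|X|)$ of its vertices. This bound is uniform, since the vector may be chosen for each $n$. Any set $A$ with $|A|\to\infty$ contains a class of size $\Omega(|A|)$: intersect $A$ with a subspace of the least dimension that contains $\Omega(|A|)$ of its vertices. Two classes $X,X'$ that are not orthogonal, equal or not, are joined by $o(|X||X'|)$ edges.

The \emph{weight} of $A\subset V$ is $\mu(A)=\lim|A|/n$. The circles of positive weight are classes, and any two of them share at most two vertices. Extend them to a maximal family $\cX$ of classes of positive weight with pairwise intersections of weight zero. This family is at most countable, and $\sum_{X\in\cX}\mu(X)=1$. Otherwise the complement of the first $m(n)$ classes, with $m(n)\to\infty$ slowly enough, would have positive weight and contain a new class.

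A \emph{rim} is a circle with $\Omega(n)$ edges. A \emph{frame} is a set $T$ of $s-1$ mutually orthogonal rims; in formulas about vertices and spans, $T$ stands for their union. The space $T^\perp$ is Lorentzian, and its Schur cliques have $k-2(s-1)$ vertices. Let $V_T$ be their union. A \emph{$T$-clique} is a $k$-clique formed by an edge of each rim of $T$ and a Schur clique of $T^\perp$. Since rims have no triangles, we have the following.

\begin{obs}\label{obsT}
A $k$-clique contained in $T\cup T^\perp$ is contained in $T\cup V_T$. If $T^\perp$ has no full clique, it is a $T$-clique.
\end{obs}

\begin{lem}\label{lemmove}
Let $A_1,\dots,A_s$ be classes. Let $\cK$ be a family of $k$-cliques, each with $s$ marked vertices, one from each $A_i$, which determine it up to $O(1)$ choices. Put $F(K)=K\cap(A_1\cup\dots\cup A_s)^\perp$. Then all but $o(\prod|A_i|)$ members satisfy $|K\setminus F(K)|\le2s$, and hence $\dim F(K)^\perp\le3s+1$.
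\end{lem}

\begin{proof}
Otherwise, by compactness, $\Omega(\prod|A_i|)$ violating members are pairwise close in the sense of Lemma~\ref{lemclose}. Let $K$ be one of them. A vertex not orthogonal to some $A_i$ lies in $o(\prod|A_i|)$ members, so another of them avoids $K\setminus F(K)$. This contradicts Lemma~\ref{lemclose}.
\end{proof}

\begin{lem}\label{lemstr}
Let $X_1,\dots,X_s\in\cX$. Among the $k$-cliques with base $\{x_1,\dots,x_s\}$, $x_i\in X_i$, all but $o(n^s)$ are $T$-cliques for some frame $T\subset\{X_1,\dots,X_s\}$. If $k\le2s-2$, there are only $o(n^s)$ cliques with such bases.
\end{lem}

\begin{proof}
We may assume that the $X_i$ are mutually orthogonal. Call a vertex \emph{mixed} if at least two of the $X_i$ are not orthogonal to it. We discard three families of size $o(n^s)$.

The first consists of the exceptions in Lemma~\ref{lemmove}. The second consists of the cliques with a mixed vertex that has at most two neighbours in some $X_i$. Such a vertex has $o(n)$ neighbours in another class, so it lies in $o(n^{s-1})$ of our cliques. The third consists of the cliques orthogonal to a vector $w\ne0$ spanning the radical of some $\lin X_i$. The space $w^\perp/\R w$ is Euclidean of dimension $d$, so the points of $w^\perp$ lie on a sphere $S^{d-1}_{1/\sqrt2}$. By Theorem~\ref{thsph}, there are $O(n^{s-1})$ such cliques.

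Let $K$ be a remaining clique, $F=F(K)$, and $k'=|K\setminus F|\le2s$. The Lorentzian space $F^\perp$ has dimension $k'+s+1\le3s+1$. Consequently:
\begin{quote}
$(*)$ If $F^\perp$ contains $s$ mutually orthogonal Euclidean subspaces of dimension at least $3$, then any nonzero vector of $F^\perp$ orthogonal to all of them is negative.
\end{quote}

No null vector $w$ is orthogonal to $K$ and to all the $X_i$. Indeed, $w$ would lie in no $\lin X_i$, because the third family was discarded. So all $\lin X_i$ would be Euclidean, contrary to $(*)$.

The sum of the spaces $\lin X_i$ is direct. Otherwise two of them contain a null vector $w$ orthogonal to all the $X_i$, and some $y\in K$ is not orthogonal to $w$. Then $y$ is mixed, so it has at least three neighbours in each $X_i$. These neighbours lie in the Euclidean space $\{w,y\}^\perp$, and we contradict $(*)$ with the vector $y$.

It follows that $K$ has no mixed vertex. Such a vertex has three neighbours in each class, so two of the $\lin X_i$ would have dimension at least $4$, and their sum over all $i$ would have dimension at least $3s+2$.

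Thus $K$ is the disjoint union of $F$ and the sets $K_i=K\setminus X_i^\perp$. The spaces $W_i=\lin(X_i\cup K_i)\subset F^\perp$ are mutually orthogonal. Their sum is direct, by what we proved about null vectors. Hence
$$3s\le\sum\dim W_i\le k'+s+1\le3s+1.$$
In particular $k\ge k'\ge2s-1$, which proves the last claim of the lemma.

We have $|K_i|<\dim W_i$, since the span of a clique contains no further vertex. If all $W_i$ are three-dimensional, then at least $s-1$ of the $K_i$ are edges. Otherwise one space $W_l$ has dimension $4$, the others have dimension $3$, and $k'=2s$. Then either all $K_i$ are edges, or $|K_l|=3$.

In the last case $F\cup K_l$ is a clique of size $\dim Q-1$ in the nondegenerate space $Q=(\bigcup_{i\ne l}X_i)^\perp=\lin F\oplus W_l$. If this happened for $\Omega(n^s)$ cliques with the same $l$, then for one of them, $K$, we could find another avoiding $K_l$. This contradicts Lemma~\ref{lemQ}(a) or (b).

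So all but $o(n^s)$ cliques consist of edges $K_i$ of $s-1$ circles $X_i$ and of vertices orthogonal to these circles. As $x_i\in K_i$, only $o(n^s)$ of them use a circle that is not a rim.
\end{proof}

For any $\delta>0$, finitely many classes cover all but $\delta n$ vertices, and only $O(\delta n^s)$ cliques have an uncovered vertex in their base. So Lemma~\ref{lemstr} proves the last sentence of Theorem~\ref{thmain} for $s\le k\le2s-2$; for $k<s$ that sentence is trivial. From now on $k\ge2s-1$.

\subsection{Classes that complete a frame}

A class $X\in\cX$ \emph{completes} a frame $T$ if $\mu(X\cap V_T)>0$. Then $X\subset T^\perp$, and we call the set $T\cup\{X\}$ of $s$ classes a \emph{block}. For a Schur clique $R$ of $T^\perp$ put
$$F=R\cap X^\perp,\qquad P=R\setminus F,\qquad Y=(T\cup F)^\perp.$$
The space $Y$ is Lorentzian of dimension $|P|+2$, it contains $X\cup P$, and $\Lambda=\lin T\oplus\lin F\oplus Y$.

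\begin{lem}\label{lemtype}
We always have $|P|\in\{1,2\}$, so the pair $(T,X)$ has one of two types.
\begin{enumerate}
\item[A.] $|P|=1$ for some $R$. Then $Y=\lin X$, and $X$ is not a rim.
\item[B.] $|P|=2$ for all $R$. Then $F$ is the intersection of all Schur cliques of $T^\perp$, these cliques are the unions of $F$ with the edges in $Y$, and $Y$ contains arbitrarily many disjoint edges. There is no full clique in $T^\perp$ and no triangle in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Given boundedly many vertices, none orthogonal to $X$, some vertex of $X\cap V_T$ is distinct from them and adjacent to none of them. So some Schur clique avoids them. By Lemma~\ref{lemQ}(a), $|P|\le2$, and $|P|\ge1$ since $\dim Y\ge3$. For type A use Observation~\ref{obsC}. For type B, given $R$ and $R''$, choose $R'$ avoiding $P\cup P''$. It contains $F\cup F''$, so $F=F'=F''$. Disjoint edges are obtained by avoiding the sets $P$ chosen so far, and Lemma~\ref{lemQ}(c) gives the rest.
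\end{proof}

Suppose that a block consists of $s$ rims $C_1,\dots,C_s$. Then $F$ has $k-2s$ vertices and is orthogonal to all the rims, and $Z=(F\cup C_1\cup\dots\cup C_s)^\perp$ is a negative line. Each $C_i$ completes the frame $T_i$ formed by the other rims. This pair has type B, with the same $F$ and with $Y_i=\lin C_i\oplus Z$.

\begin{lem}\label{lemorth}
(a) If $X$ completes two different frames $T,T'$, then the rims of $T\cup T'$ are not mutually orthogonal.\\
(b) If a rim $X$ and a class $X'$ complete the same frame, they are not orthogonal.
\end{lem}

\begin{proof}
In (b) we have type B, so both classes lie in the four-dimensional space $Y$, whereas $Y\cap X^\perp$ is a line.

Suppose that (a) fails. Take $F,Y$ for $(T,X)$ and put $Z=Y\cap X^\perp$, so $\dim Z\le1$. Every rim $C\in T'\setminus T$ lies in $\lin F\oplus Z$. For $x\in C$ write $x=\sum_{f\in F}\ip xf f+z(x)$ with $z(x)\in Z$. Some vertices of $F$ are not orthogonal to $C$, and we can choose an edge $x_1x_2$ of $C$ whose ends are adjacent to none of them. Then $\ip{x_1}{x_2}=0$ gives $\ip{z(x_1)}{z(x_2)}<0$. So $Z$ is a non-null line for every choice of $R$. In particular, the type is B and $X$ is a circle.

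If $Z$ is positive, then $\lin X$ is Lorentzian and $e(X)\le1$, so $Y$ contains a vertex $y\notin\lin X$. The products $\ip y{x_i}=\ip y{z(x_i)}$, $i=1,2$, are then nonzero and of opposite signs, which is impossible. So $Z=\R\tau$, where $\ip\tau\tau=-1$ and $c=\ip u\tau>0$. Define $F',\tau',c'$ for $(T',X)$ in the same way. Denoting the projection of $u$ to $\lin X$ by $u_X$, we have
\begin{equation}\label{equ}
u=\sum_{C\in T'}u_C+u_X+\sum_{f'\in F'}f'-c'\tau'.
\end{equation}

For a vertex $x$ of a rim in $T'\setminus T$, the equations $\ip xx=\ip xu=1$ read
$$\sum_{f\in F}\ip xf^2=1+\ip x\tau^2,\qquad \sum_{f\in F}\ip xf=1+c\ip x\tau.$$
Hence $\ip x\tau\ge0$, and so $\ip{x_1}\tau>0$. By Observation~\ref{obsC}, $\ip{u_C}\tau\ge0$ for all $C\in T'$. For $f'\in F'$ we have
$$0=\ip{f'}{x_1}=\sum_{f\in F}\ip{x_1}f\ip f{f'}-\ip{x_1}\tau\ip{f'}\tau,$$
so $\ip{f'}\tau\ge0$. Multiplying \eqref{equ} by $\tau$, we obtain $c\ge-c'\ip\tau{\tau'}$.

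The vectors $\tau,\tau'$ lie in the same component of the negative cone, since $c,c'>0$. They are distinct, since $x_1\perp\tau'$. Hence $\ip\tau{\tau'}<-1$ and $c>c'$. By symmetry $c'>c$, a contradiction.
\end{proof}

The next two lemmas will force vertices to lie on a rim.

\begin{lem}\label{lemrim}
Let $C$ be a rim, let $F\subset C^\perp$ be an orthonormal set, and let $Z$ be zero or a null line orthogonal to $C\cup F$. Let $R\subset\lin C\oplus\lin F\oplus Z$ be a clique having nonnegative products with the vectors of $F$. Then $|R|\le|F|+2$. If equality holds and $Z=0$, then $R\subset F\cup C$.
\end{lem}

\begin{proof}
Project along $Z$; this preserves all products. Assume that $|R|\ge|F|+2$. Then some vertices of $R$ are not orthogonal to $C$. Choose an edge $x_1x_2$ of $C$ whose ends are adjacent to none of them. The $|R|+|F|+2$ vectors of $R$, $-F$ and $\{-x_1,-x_2\}$ have pairwise nonpositive products and rank at most $|F|+3$. So their linear dependencies form a space of dimension at least $|R|-1$.

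Join two of these vectors if they are not orthogonal. By the Perron--Frobenius theorem, each connected component carries at most one dependency, up to scaling. One component contains $-x_1$, $-x_2$ and all vertices of $R$ not orthogonal to $C$. The others lie in $\lin F$, and each dependent one meets both $R$ and $-F$. Hence $|R|-1\le|F|+1$. In the case of equality, the vectors of $-F$ lie in $|F|$ different dependent components within $\lin F$. This forces $F\subset R$, and the other two vertices of $R$ lie in $\lin C$.
\end{proof}

\begin{lem}\label{lemabs}
Let $X$ complete $T=\{C_1,\dots,C_{s-1}\}$. Let $K$ be a $k$-clique that meets $X$ and satisfies $K\subset C_j\cup C_j^\perp$ for $2\le j\le s-1$. Suppose that $S=K\setminus X^\perp$ is a single vertex or lies in a Schur clique of $T^\perp$. Then either $K\subset T\cup V_T$, or $X$ is a circle and $S$ is one of its edges.
\end{lem}

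\begin{proof}
If $|S|\ge2$, define $F,P,Y$ by a Schur clique containing $S$, so that $S=P$. If $|S|=1$, choose them with $|P|$ minimal. Put $Z=Y\cap(X\cup S)^\perp$ and $R=K\setminus(S\cup C_2\cup\dots\cup C_{s-1})$. Then
$$R\subset\lin C_1\oplus\lin F\oplus Z,\qquad |R|\ge|F|+2+|P|-|S|.$$
By Observation~\ref{obsT}, the first alternative holds whenever $R\subset C_1\cup T^\perp$. For $Z=0$ this follows from Lemma~\ref{lemrim}.

Let $Z\ne0$. Then $|P|=2$, $Z$ is a line, $X$ is a circle, and $S\subset X$. If $|S|=2$, we are done. Otherwise the type is B and $|R|\ge|F|+3$. The line $Z$ is not negative, by Lemma~\ref{lemQ}(c) applied to $\lin C_1\oplus\lin F\oplus Z$. It is not null, by Lemma~\ref{lemrim}. So it is positive and, as in the proof of Lemma~\ref{lemorth}, $Y$ contains a vertex $y\notin\lin X$. Let $z\in Z$ be the unit vector with $\ip zy>0$. Since $R\perp X$, the vertices of $R$ have nonnegative products with $z$. Lemma~\ref{lemrim}, applied to $F\cup\{z\}$, gives $R\subset C_1\cup F\cup\{z\}\subset C_1\cup T^\perp$.
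\end{proof}

\subsection{Stability}

For a nonnegative function $\nu$ on $\cX$ with sum $1$, put
$$\lambda(\nu)=\sum_{B\text{ a block}}\ \prod_{X\in B}\nu(X).$$

\begin{lem}\label{lemcount}
The number of $k$-cliques is at most $(\lambda(\mu)+o(1))n^s$. If some $X$ completes $T$ and $\mu(X\setminus V_T)>0$, then $\lambda(\mu)$ can be replaced by a smaller constant.
\end{lem}

\begin{proof}
Take finitely many classes of total weight more than $1-\delta$. By Lemma~\ref{lemstr}, all but $O(\delta n^s)$ cliques are $T$-cliques for a frame $T$ formed by these classes. For such a clique let $R$ be its Schur clique in $T^\perp$. As $\varphi_{T^\perp}$ is injective, with $O(\delta n^s)$ further exceptions $\varphi_{T^\perp}(R)$ lies in one of our classes $X$ that completes $T$. Assign the clique to the block $T\cup\{X\}$.

If $X$ is not a rim, the block determines $T$, and it receives at most $|X\cap V_T|\prod_{C\in T}|C|$ cliques. Now let the block consist of rims $C_1,\dots,C_s$. Each clique assigned to it is $F\cup K_1\cup\dots\cup K_s$, where $K_i$ is an edge in $Y_i$ and
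$$\varphi_{T_i^\perp}(F\cup K_i)\in(C_i\cap V_{T_i})\cup F\quad\text{for every }i.$$
For one index this holds by the assignment, and for the others because $K_i\subset C_i$. So the block receives at most $\prod_i(|C_i\cap V_{T_i}|+k)$ cliques. Letting $\delta\to0$ gives both claims.
\end{proof}

\begin{lem}\label{lemlag}
We have $\lambda(\nu)\le s^{-s}$ for all $\nu$. If $\lambda(\mu)=s^{-s}$, then $\cX$ splits into parts $\cP_1,\dots,\cP_s$ of weight $1/s$ each, and the blocks are exactly the sets with one class from each part.
\end{lem}

\begin{proof}
Let $\nu$ maximize $\lambda$ among the functions supported on some subfamily of $\cX$, with $\lambda(\nu)>0$, and let $\cS$ be its support. Then $\partial_X\lambda=s\lambda(\nu)$ for all $X\in\cS$, so each $X\in\cS$ lies in a block within $\cS$. Call two different classes \emph{linked} if they lie in a common block within $\cS$. If $X,X'$ are not linked, then moving some weight from one to the other preserves $\lambda$, and hence all these partial derivatives. So $\partial_{X''}\partial_X\lambda=\partial_{X''}\partial_{X'}\lambda$ for all $X''\in\cS$. Thus unlinked classes are linked to the same classes, and being unlinked is an equivalence relation.

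We claim that \emph{if any two classes of $\cS$ lie in a common block, not necessarily within $\cS$, then $|\cS|=s$}. In this case the classes are mutually orthogonal, and at most one is not a rim. Let $X$ be that one, or any class if all are rims. By Lemma~\ref{lemorth}(a), $X$ lies in exactly one block $T\cup\{X\}$ within $\cS$. A class $X'\in\cS$ outside this block would be a rim linked exactly to the classes of $T$. It would complete $T$, contrary to Lemma~\ref{lemorth}(b).

On a finite subfamily, a maximizer with minimal support has all pairs linked. By the claim its value is at most $s^{-s}$, and the general bound follows by approximation.

If $\lambda(\mu)=s^{-s}$, then $\mu$ is a maximizer with support $\cX$. Let the parts be the equivalence classes above. There are at most $d+1$ of them, since classes from different parts are orthogonal. The function $\lambda$ is affine in the variables of each part. So we may move the weight of each part in turn to one of its classes, keeping a maximizer. By the claim there are exactly $s$ parts. Then $\lambda(\mu)$ is at most the product of their weights, and equality gives the lemma.
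\end{proof}

From now on we assume that $G_n$ has at least $M_s(n)$ cliques of size $k$. Then the parts $\cP_i$ exist, and $\mu(X\setminus V_T)=0$ whenever $X$ completes $T$. Call a part \emph{simple} if it consists of a single rim.

\begin{lem}\label{lemsimple}
At least $s-1$ parts are simple.
\end{lem}

\begin{proof}
All classes other than rims lie in one part. So we may assume that $\cP_s$ is not simple and that the other parts consist of rims. Suppose that $\cP_1$ contains two rims $C_1,C_1'$. Choose $C_j\in\cP_j$ for $1<j<s$, and let $T,T'$ be the two resulting frames. Every class of $\cP_s$ completes both. Fix $X\in\cP_s$.

If $(T',X)$ has type A, then every edge of $C_1'$ lies in a $T'$-clique $K$ for which $K\setminus X^\perp$ is a single vertex of $X$. By Lemma~\ref{lemabs}, $K\subset T\cup V_T$. So $C_1'$ completes $T$, which is impossible, as no block contains both $C_1$ and $C_1'$. By symmetry, both pairs have type B. Let $F,Y$ and $F',Y'$ be their data. Every class of $\cP_s$ lies in $Y\cap Y'$.

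The classes of $\cP_s$ span $Y$. Otherwise $\cP_s$ consists of one circle $X$, which is not a rim. Then $\Omega(n)$ vertices of $X$ have a neighbour in $Y\setminus X$. In type B these neighbours are not orthogonal to $X$, so there are $\Omega(n)$ of them. Hence some class other than $X$ is not orthogonal to $X$, and it must belong to $\cP_s$, a contradiction.

So $Y=Y'$. Then $F'$ and any edge of $C_1'$ form a clique of size $|F|+2$ in $\lin C_1\oplus\lin F$. By Lemma~\ref{lemrim}, all edges of $C_1'$ lie in $F\cup C_1$, which is absurd.
\end{proof}

\subsection{The exceptional vertices}

Write $\cP_i=\{C_i\}$ for the simple parts. There are two cases.

\smallskip
\noindent\textbf{(i)} $\cP_s$ is not simple. Put $T=\{C_1,\dots,C_{s-1}\}$, $V_0=\emptyset$, $V_i=C_i$ for $1\le i<s$, and $V_s=V_T$.

\noindent\textbf{(ii)} All parts are simple. In the notation introduced after Lemma~\ref{lemtype}, put $V_0=F$ and $V_i=V\cap Y_i$.
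\smallskip

The sets $V_i$ are disjoint, and $n_i=|V_i|=(1+o(1))n/s$ for $i\ge1$. So the set $E=V\setminus\bigcup_{i=0}^sV_i$ of \emph{exceptional} vertices has size $o(n)$. We record three properties. The first is immediate, the second follows from Observation~\ref{obsT}, and the third from Lemma~\ref{lemQ}.
\begin{enumerate}
\item[(P1)] Every vertex outside $E\cup V_j$ is orthogonal to all classes of $\cP_j$.
\item[(P2)] If a frame $T'$ comes from simple parts, then $k$-cliques contained in $T'\cup T'^\perp$ avoid $E$.
\item[(P3)] Each nonempty clique in $V_j$ can be sent to one of its vertices, with every vertex used $O(1)$ times.
\end{enumerate}
In case (i), for $i<s$ and a rim $X\in\cP_s$, let $T_{i,X}$ be the frame obtained from $T$ by replacing $C_i$ with $X$.

\begin{lem}\label{lemE}
For every $\delta>0$ there is a finite set $\cR\subset\cP_s$ of rims, empty in case (ii), such that all but at most $\delta|E|n^{s-1}$ of the $k$-cliques meeting $E$ are $T_{i,X}$-cliques with $i<s$ and $X\in\cR$.
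\end{lem}

\begin{proof}
Assume that $E\ne\emptyset$, and call a family \emph{negligible} if it has size $o(|E|n^{s-1})$. Let $K$ range over the $k$-cliques meeting $E$.

\emph{Step 1: marking vertices.} By (P3), only $O(|E|^2n^{s-2})$ bases miss two of the sets $V_1,\dots,V_s$. We discard this negligible family. In each remaining $K$ we choose an index $i$ and mark vertices $y\in K\cap E$ and $x_j\in K\cap V_j$ for $1\le j\le s$, $j\ne i$, so that these data determine $K$ up to $O(1)$ choices.

If the base misses $V_i$, it has at most one vertex in $E\cup V_0$. We obtain the $x_j$ by applying (P3) to its other pieces, and we take $y$ in the base if possible.

Otherwise the base is $\{x_1,\dots,x_s\}$ with $x_j\in V_j$. There is a frame $T'$ coming from simple parts such that $K\cap V_j\subset C_j$ for all $C_j\in T'$. In case (i) this is $T$. In case (ii) it exists because vertices of $V_j\setminus C_j$ and $V_l\setminus C_l$, $j\ne l$, have nonzero components in $Z$ and so are not adjacent. By (P1) and (P2), some $y\in K\cap E$ is not orthogonal to some $C_i\in T'$. This $y$ leaves at most two choices for $x_i$, as required.

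\emph{Step 2: cleaning.} Choose finitely many classes so that at most $\frac\delta2|E|n^{s-1}$ cliques have a marked $x_j$ outside the chosen classes of $\cP_j$. In case (i), let $\cR$ consist of the chosen rims of $\cP_s$. It remains to treat, up to negligible families, the cliques with a fixed $i$ and with $x_j\in X_j$ for fixed classes $X_j\in\cP_j$.

Restricting one $x_j$ to $o(n)$ values, which may depend on $y$, gives a negligible family. So we may assume that $y$ is orthogonal to every $X_j$. Let $D$ be the union of $E$ and the sets $V_j\setminus C_j$ over the simple parts; then $|D|=o(n)$. If $X_j$ is a circle, the vertices of $D$ not orthogonal to it have at most $2|D|$ neighbours in $X_j$ altogether. So we may also assume that $K\cap D\perp X_j$ for each circle $X_j$.

By (P1), we now have $K\subset C_j\cup C_j^\perp$ for every simple part with $j\ne i$. By (P2), no cliques remain unless we are in case (i) and $i<s$. Let $i=1$, $X=X_s$, and $S=K\setminus X^\perp$. By (P1), $S\subset V_T\cup E$.

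\emph{Step 3: $S\subset V_T$ outside a negligible family.} If $X$ is a circle, this was ensured in Step 2. Otherwise $(T,X)$ has type B, and $\lin X=Y$ is Lorentzian of dimension $4$. Suppose that $\Omega(|E|n^{s-1})$ cliques have a vertex $z\in S\cap E$, and consider only these. Any one $z$ has $o(n)$ neighbours in $X$ and so lies in a negligible family. Hence $|E|\to\infty$.

Each $y$ is marked in $O(n^{s-1})$ cliques, so there are $\Omega(|E|)$ vertices $y$ marked in $\Omega(n^{s-1})$ cliques each. Choose a class $A$ of size $\Omega(|E|)$ among them, and keep the cliques with $y\in A$. Those in which $z$ has at most two neighbours in $A$ number at most $2|E|\cdot o(n^{s-1})$. Apply Lemma~\ref{lemmove} to the mutually orthogonal classes $A,C_2,\dots,C_{s-1},X$. We find a clique $K$ with $\dim F(K)^\perp\le3s+1$ in which $z$ has three neighbours in $A$. Since $Y^\perp$ is Euclidean, counting dimensions gives
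$$F(K)^\perp=\lin A\oplus\lin C_2\oplus\dots\oplus\lin C_{s-1}\oplus Y,\qquad\dim\lin A=3.$$
The vertex $z$ lies in $F(K)^\perp$ and is orthogonal to all summands but the last. So $zx_s$ is an edge in $Y$, and $z\in V_T$ by Lemma~\ref{lemtype}. This contradicts $z\in E$.

\emph{Step 4.} We may assume that $x_s$ is not in the full clique of $T^\perp$, if there is one. Then $S$ lies in a Schur clique, by Lemma~\ref{lemQ}(d). Since $K$ meets $E$, Lemma~\ref{lemabs} shows that $X$ is a circle and $S\ni x_s$ is one of its edges. If $X$ is not a rim, these cliques form a negligible family. If $X$ is a rim, then $(T_{1,X},C_1)$ has type B, and $K$ is a $T_{1,X}$-clique by Observation~\ref{obsT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thaux}]
Choosing the factors in $M_s(n)$ within $O(1)$ of each other gives
$$M_s(n)\ge\Bigl(\frac{n+s-1}s\Bigr)^s-O(n^{s-2})>\Bigl(\frac ns\Bigr)^s.$$
Put $\theta=|E|(n/s)^{s-1}$. Since $|E|=o(n)$, we have
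\begin{equation}\label{eqloss}
n_1\cdots n_s\le(n/s)^s-(1-o(1))\theta,\qquad M_s(n-|E|)\le M_s(n)-(1-o(1))\theta.
\end{equation}
The first bound is the AM--GM inequality. The second is obtained by adding $|E|$ to the last factor of an optimal product.

In case (ii), a $k$-clique avoiding $E$ consists of $F$ and an edge in each $Y_i$. By Lemma~\ref{lemQ}(a) there are at most $n_1\cdots n_s$ of these. By Lemma~\ref{lemE} and \eqref{eqloss}, the total is at most $(n/s)^s<M_s(n)$. So this case does not occur.

Next consider case (i), and suppose that $\cP_s$ contains a rim. Let $\alpha/s$ be the largest weight of such a rim; then $\alpha<1$. By Lemma~\ref{lemtype}, $T^\perp$ has no full clique, and $F,Y$ are the same for all rims $X\in\cP_s$. So at most $n_s\prod_{j<s}e_j$ cliques avoid $E$, where $e_j=e(C_j)$.

The Schur cliques of $T_{i,X}^\perp$ are the unions of $F$ with the edges in $Y_{i,X}=\lin C_i\oplus Z_X$, where $Z_X=Y\cap X^\perp$ is a negative line. Put $E_{i,X}=(V\cap Y_{i,X})\setminus C_i$. A vertex of $E_{i,X}$ has nonzero components in both summands. Hence it is exceptional by (P1), and it determines $i$ and $X$. A $T_{i,X}$-clique meeting $E$ uses an edge of $Y_{i,X}$ that does not lie in $C_i$. By Lemma~\ref{lemQ}(a), there are at most $|E_{i,X}|+n_i-e_i$ such edges. The same lemma gives $\sum_{X\in\cR}e(X)\le n_s$. By Lemma~\ref{lemE} with a small $\delta$, the total number of $k$-cliques is at most
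$$n_s\Bigl(\prod_{j<s}e_j+\sum_{i<s}(n_i-e_i)\prod_{j<s,\,j\ne i}e_j\Bigr)+\frac{1+\alpha}2\,\theta\ \le\ n_1\cdots n_s+\frac{1+\alpha}2\,\theta.$$
By \eqref{eqloss}, this is again at most $(n/s)^s<M_s(n)$.

So we are in case (i), and $\cP_s$ contains no rim. By \eqref{eqcount}, at most $M_s(n-|E|)$ cliques avoid $E$. By Lemma~\ref{lemE}, at most $\theta/2$ cliques meet $E$. Now \eqref{eqloss} forces $E=\emptyset$. This proves Theorem~\ref{thaux}, and with it Theorem~\ref{thmain}.
\end{proof}

\end{document}
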